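\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pr}{\mathbb P}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mco}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\lp}{\mathfrak p}
\newcommand{\qi}{\mathsf i}
\newcommand{\qj}{\mathsf j}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bp}{\begin{pmatrix}}
\newcommand{\ep}{\end{pmatrix}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

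\begin{document}
\title[Rational Loop Groups in Arbitrary Genus]{Generators for Twisted Rational Loop Groups on Riemann Surfaces of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loop group, generator theorem, simple element, symmetric space, real algebraic curve}

\begin{abstract}
Donaldson, Fox and Goertsches found generators for the rational loop groups of $\SO(n,\C)$, $\operatorname{CSp}(n,\C)$ and $\mathrm G_2$, and for most of their twisted versions. We let the loop parameter range over a compact Riemann surface of any genus and prove that simple elements, that is, loops with values in a constant torus, still generate. This holds for every connected reductive group, every representation, every real form and every twisting involution. It fails for parameter spaces of higher dimension and for twistings of higher order.
\end{abstract}

\maketitle
\tableofcontents

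\section{Introduction}
This paper has three goals:
\begin{itemize}
\item to extend the generator theorems for rational loop groups from $\C\pr^1$ to all compact Riemann surfaces with a real structure;
\item to do so for all reductive groups, real forms and twisting involutions at once;
\item to show that neither the dimension of the parameter space nor the order of the twisting can be raised.
\end{itemize}

A generator theorem reduces dressing by an arbitrary rational loop to dressing by a few explicit ones. The first was proved by Uhlenbeck \cite{Uh} for the $\Un(n)$-reality condition; her generators are the elementary factors of Potapov \cite{Po}. Terng--Wang \cite{TW} treated the twisted group of $\Un(n)/\mathrm O(n)$. Donaldson--Fox--Goertsches \cite{DFG} attached to any representation of a reductive group the simple elements
\[
p_{\alpha,H}(\lambda)=\Bigl(\frac{\lambda-\alpha}{\lambda-\bar\alpha}\Bigr)^{H},
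\]
and proved that they generate for the fundamental representations of $\SO(n,\C)$, $\operatorname{CSp}(n,\C)$ and $\mathrm G_2$. They also handled the associated symmetric spaces, apart from the complex and quaternionic Grassmannians. Noncompact real forms of $\GL(n,\C)$ were studied by Goertsches \cite{Go} and Wang--Goertsches--Wang \cite{WGW}; the latter ask about other real forms, twistings and representations. Li--Ye \cite{LY} split rational curves on real classical groups into factors with one pair of poles each.

In all of this work the parameter lives on $\C\pr^1$, where a simple element can remove one pair of poles without creating another. A surface $X$ of positive genus has no function of degree one, so that induction breaks down. There is a factorisation theory on real Riemann surfaces for maps between bundles (see \cite{AV}), but we want factors that are themselves single-valued loops.

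Our main result, Theorem \ref{main}, is that every real, twisted, rational loop on $X$ is nevertheless a product of loops with values in constant tori. For a compact real form these are built from the loops $f^H$, where $f$ is a meromorphic function of modulus one on the real points. The definitions are in Sections \ref{sec:loops} and \ref{sec:simple}.

Section \ref{sec:sl2} treats $\SL(2,\C)$. We regard $X$ as a plane curve, extend a given loop to a function of two variables, and factor the extension by induction on the degrees of its polar curves. Section \ref{sec:general} reduces every real form and involution to this case, and Section \ref{sec:limits} contains the two counterexamples. Our factors may have poles where the given loop has none, and we do not estimate their number.

Several tools are borrowed. The exchange rule \eqref{eq:perm} is the usual permutability formula, known also as polygon recutting \cite{Ad}. The induction on degrees is modelled on Milnor's and Tate's treatment of $K_2$ of a rational function field \cite{Mi}. The use of loops with one pole to remove the others imitates strong approximation for arithmetic groups. The reduction to rank one combines Bott--Samelson galleries with Scheiderer's Hasse principle \cite{Sch}.

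\section{The rational loop group associated to a Riemann surface}\label{sec:loops}

Let $G$ be a connected complex reductive algebraic group with a real structure $\tau$ and an algebraic involution $\sigma$ commuting with $\tau$. We call $\tau$ {\bf compact} if $G^\tau$ is compact. Let $X$ be a compact connected Riemann surface with commuting involutions, again written $\tau$ and $\sigma$, the first antiholomorphic and the second holomorphic. They need not have fixed points. We allow $\sigma$ to be trivial on $G$, or on both $G$ and $X$; the latter is the {\bf untwisted} case.

A {\bf rational loop} is an element of $G(\C(X))$. We write $\mcl^{\tau,\sigma}(X,G)$ for the group of those satisfying the {\bf reality} and {\bf twisting} conditions
\[
g(\tau x)=\tau(g(x)),\qquad g(\sigma x)=\sigma(g(x)).
\]
If a point $\infty\in X$ fixed by $\tau$ and $\sigma$ is given, a loop is {\bf negative} when it is holomorphic at $\infty$ with value $1$. The negative loops form the subgroup $\mcl_-^{\tau,\sigma}(X,G)$.

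In \cite{DFG} rationality is defined by an almost faithful representation $\rho$. We identify such a loop with its image under $\rho$, which is a rational loop in $\rho(G)$. A theorem for all groups therefore covers all representations whose kernel is preserved by $\tau$ and $\sigma$.

In proofs we may assume that $\sigma$ is not trivial on $X$. Indeed, in the untwisted case we can adjoin to $\C(X)$ the square root of a real function with a simple zero (at $\infty$, if given). Let $\sigma$ be the deck transformation of this double cover, acting trivially on $G$. The loop groups do not change.

Now $\tau$ and $\sigma$ generate a group of four automorphisms of $\C(X)$. Its fixed field $E$ is a function field in one variable over $\R$, with $i\notin E$. Choose a function $\xi\ne0$ fixed by $\tau$ and negated by $\sigma$, with a simple zero at $\infty$ if that point is given. The fixed fields of $\tau$, $\sigma$ and $\sigma\tau$ are $E(\xi)$, $E(i)$ and $E(i\xi)$. By Galois descent there is a reductive $E$-group $G_E$ with
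\[
G_E(E)=\mcl^{\tau,\sigma}(X,G).
\]

\begin{thm}[Scheiderer \cite{Sch}]\label{hasse}
A homogeneous space of a connected linear algebraic group over $E$ has an $E$-point if it has a point over every real closure of $E$.
\end{thm}

In a real closure one of $\pm\xi^2$ is a square. There $G_E$ becomes the extension of the real group $(G,\tau)$ or $(G,\sigma\tau)$, respectively. By Tarski's principle, the facts about orbits of these two real groups that we use remain true over the real closure.

\begin{rem}\label{generic}
The group $G_E(E)$ is Zariski dense \cite[18.3]{Bo}. Hence, given a nonempty Zariski open subset of $G$, every loop is a product of two loops that lie in it generically.
\end{rem}

\section{Simple elements}\label{sec:simple}

A subgroup of $G$ is {\bf stable} if $\tau$ and $\sigma$ preserve it.

\begin{defn}
A {\bf simple element} is a loop in $\mcl^{\tau,\sigma}(X,T)$ for some stable torus $T\subset G$.
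\end{defn}

Equivariant homomorphisms send simple elements to simple elements. For compact $\tau$ we recover the familiar formulae. Call $f\in\C(X)$ {\bf unimodular} if $f(x)\overline{f(\tau x)}=1$. Call $H\in i\g^\tau$ {\bf integral} if $\exp(2\pi iH)=1$, and put $f^H=\exp(\ln(f)H)$.

\begin{lem}\label{explicit}
If $\tau$ is compact, every simple element is a product of simple elements of the forms
\begin{enumerate}
\item $f^H$, where $\sigma H=\pm H$ and correspondingly $f\circ\sigma=f^{\pm1}$,
\item $f^H(f\circ\sigma)^{\sigma H}$, where $[H,\sigma H]=0$,
\end{enumerate}
with $f$ unimodular and $H$ integral. For a negative simple element one can take $f(\infty)=1$.
\end{lem}
\begin{proof}
A lattice with an involution has a basis whose members are fixed, negated or exchanged in pairs. Apply this to the cocharacter lattice of $T$. In the resulting coordinates $\tau$ acts by $x\mapsto1/\bar x$, and the two conditions take the stated form.
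\end{proof}

\begin{thm}\label{main}
Let $X$, $G$, $\tau$ and $\sigma$ be as in Section \ref{sec:loops}.
\begin{enumerate}
\item The simple elements generate $\mcl^{\tau,\sigma}(X,G)$.
\item If $\infty\in X$ is fixed by $\tau$ and $\sigma$, the negative simple elements generate $\mcl_-^{\tau,\sigma}(X,G)$.
\end{enumerate}
\end{thm}

\begin{cor}
For every compact symmetric space and every $X$, the loops listed in Lemma \ref{explicit} generate the twisted rational loop group. In the untwisted compact case the loops $f^H$ generate.
\end{cor}

On $\C\pr^1$ with $\tau\lambda=\bar\lambda$, a unimodular $f$ with $f(\infty)=1$ is a product of factors $(\lambda-\alpha)/(\lambda-\bar\alpha)$. So the $p_{\alpha,H}$ generate for every representation. This was conjectured in \cite{DFG} for orthogonal representations; the conformal extension proposed there for the others is not needed.

\section{$\SL(2,\C)$}\label{sec:sl2}

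For a commutative ring $R$ with an involution $*$, put $g^\dagger={}^tg^*$ and define $\Un_2(R)$ by $g^\dagger g=1$. Each unit vector is the first column of exactly one element of $\SU_2(R)$. We call $u\in R$ unimodular if $uu^*=1$, and write
\[
d(u)=\bp u&0\\0&1\ep,\quad h(u)=\bp u&0\\0&u^{-1}\ep,\quad n(x)=\bp1&x\\0&1\ep,\quad \qi=\bp0&-1\\1&0\ep.
\]
If $L/E$ is a quadratic field extension with Galois involution $*$, let $\Gamma(L)$ be the group generated by $\SO_2(E)$ and the $h(u)$ with $u\in L$ unimodular.

\begin{thm}\label{rankone}
Let $E$ be a function field in one variable over $\R$ with $i\notin E$. Then $\SU_2(L)=\Gamma(L)$ for every quadratic field extension $L/E$.
\end{thm}

For $L=E(i)$ this is the untwisted loop group of $\SU(2)$. For $L=E(i\xi)$ it is the twisted loop group of $\SU(2)/\SO(2)$, with $\sigma(g)={}^tg^{-1}$. In both cases the generators are simple elements.

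Let $C=\SO_2(\R)$. The group generated by $C$ and the $d(u)$ contains
\begin{equation}\label{eq:hu}
h(u)=d(u)\,\qi\,d(u)^{-1}\qi^{-1}\quad\text{and}\quad u\cdot1=d(u)\,\qi\,d(u)\,\qi^{-1}.
\end{equation}
By moving the letters $d(u)$ to the right, we see that its elements of determinant one are products of matrices $d(u)c\,d(u)^{-1}$ with $c\in C$.

Note that a unitary matrix is regular and invertible at a place if and only if it is so at the conjugate place. We remove poles by the following lemma.

\begin{lem}\label{tree}
Let $\mco$ be a discrete valuation ring with uniformiser $u$ and fraction field $M$, and let $\Theta\subset\GL_2(\mco)$ be a subgroup.
\begin{enumerate}
\item If $\Theta$ is transitive on $\pr^1(\mco/u)$, then $\GL_2(M)=\langle\Theta,d(u),u\rangle\GL_2(\mco)$.
\item If $\Theta\subset\SL_2(\mco)$ is transitive on $\pr^1(\mco/u^2)$, then $\SL_2(M)=\langle\Theta,h(u)\rangle\SL_2(\mco)$.
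\end{enumerate}
\end{lem}
\begin{proof}
In the tree of lattice classes \cite[II.1]{Se}, the sphere of radius $r$ about the standard vertex $o$ is $\pr^1(\mco/u^r)$. If $go\neq o$, use $\Theta$ to make the geodesic from $o$ to $go$ pass through $d(u)o$. Applying $d(u)^{-1}$ then shortens it by one. In (2) its length is even, and $h(u)^{-1}$ shortens it by two in the same way.
\end{proof}

\subsection{The twisted loop group in genus zero}

Let $\ell=\R(z)$ with $z^*=-z$, and let $k=\R(z^2)$. On the imaginary axis $a^*=\bar a$. So elements of $\Un_2(\ell)$ have no poles on $i\R\cup\{\infty\}$. Also, every $aa^*+bb^*$ has the form $rr^*$ with $r\in\ell$, as one sees by factoring it in $\R[z]$ (the Fej\'er--Riesz theorem). Thus $\Un_2(\ell)$ is transitive on $\pr^1(\ell)$.

In this subsection complex numbers are identified with the matrices in $\R+\R\qi$, so that $C$ is the unit circle. Put
\[
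\qj=\diag(z,-z),\qquad [x]=1+x\qj\quad(x\in\C).
\]
Then $\qj x=\bar x\qj$, and $c[x]c^{-1}=[c^2x]$ for $c\in C$. For real $x$ the matrix $[x]^2/\det[x]$ is some $h(u)$. Hence $[x]^2\in k^\times\Gamma(\ell)$ for all $x\in\C$.

\begin{lem}\label{bend}
Let $e\in C$ and $B=[1][e]$. Then $BCB^{-1}\subset\Gamma(\ell)$.
\end{lem}
\begin{proof}
Elements of determinant one in $k^\times\Gamma(\ell)$ lie in $\Gamma(\ell)$. If $e=\pm1$, then $B\in k^\times\Gamma(\ell)$ and we are done. So assume $e\ne\pm1$.

Take $0<\alpha<1$ and put $m(w)=(\alpha+w)/(1+\alpha w)$. Since $[x][y]=1+(x+y)\qj+x\bar yz^2$, we have
\begin{equation}\label{eq:perm}
[\alpha p]\,[q]=[p\,m(q/p)]\,[\alpha q\,m(q/p)]\qquad(p,q\in C).
\end{equation}
For $w\in C$ put $w_1=m(w)$, $w_2=m(w_1)$, $\zeta=w/w_2^2$ and $e'=w_1m(\zeta)$. Four applications of \eqref{eq:perm} give
\begin{align*}
[\alpha]^2[w]^2&=[\alpha][w_1][\alpha ww_1][w]
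=[w_2][\alpha w_1w_2][ww_1/w_2][\alpha w/w_2]\\
&=[w_2][w_2e'][\alpha e'w/w_2][\alpha w/w_2].
\end{align*}
Conjugating by a square root of $w_2^{-1}$, we obtain
\begin{equation}\label{eq:BcA}
[1][e']\;c\;[\alpha e'][\alpha]\in k^\times\Gamma(\ell)\qquad\text{whenever }c^2=\zeta.
\end{equation}

Write $\omega(s)=(1+\qi s)/(1-\qi s)$ and $\kappa=(1-\alpha)/(1+\alpha)$, so that $m(\omega(s))=\omega(\kappa s)$. Let $w=\omega(\eta/\kappa^2)$. Then $w_1=\omega(\eta/\kappa)$ and $w_2=\omega(\eta)$. Moreover $m(\zeta)=y/\bar y$, where
\begin{align*}
y&=\kappa^2(1-\eta^2)+2\eta^2+\qi\kappa\eta(1-\eta^2-2\kappa^2)\\
&=(\kappa-\qi\eta)\bigl(\kappa(1+\eta^2)+2\qi(1-\kappa^2)\eta\bigr).
\end{align*}
Therefore
\[
e'=\omega\Bigl(\frac{2(1-\kappa^2)\eta}{\kappa(1+\eta^2)}\Bigr),
\]
which does not change when $\eta$ is replaced by $1/\eta$.

Write $e=\omega(s)$ with $s\ne0$. For small $\kappa$ the equation $e'=e$ has a continuous solution $\eta\sim s\kappa/2$. Divide \eqref{eq:BcA} for $1/\eta$ by \eqref{eq:BcA} for $\eta$. Using $\omega(1/x)=-\omega(x)^{-1}$, we find that $BcB^{-1}\in\Gamma(\ell)$ whenever
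\[
c^2=\omega(\kappa^2/\eta)\,\omega(\kappa^2\eta)^{-1}\omega(\eta)^4.
\]
As $\kappa\to0$ the right side tends to $1$ without being equal to $1$. So these $c$ fill an arc, and an arc generates $C$.
\end{proof}

\begin{prop}\label{genuszero}
The group $\Un_2(\ell)$ is generated by $C$ and the $d(u)$ with $u$ unimodular. Moreover $\SU_2(\ell)=\Gamma(\ell)$.
\end{prop}
\begin{proof}
Put $v=(1+z)/(1-z)$ and $C'=d(v)Cd(v)^{-1}=[1]C[1]^{-1}$. Let $\Lambda=\langle C,C'\rangle$, and let $N$ be generated by the $C'$-conjugates of $C$. Then $N$ is normal in $\Lambda$ and $\Lambda=NC'$. Since $[1]c[1]^{-1}\in k^\times[1][-c^2]c$, Lemma \ref{bend} shows that $N\subset\Gamma(\ell)$.

Suppose first that $g\in\SU_2(\ell)$ has poles only at $\pm1$. By Lemma \ref{tree}(1), $g$ is a word in $C$ and $d(v)$ times a constant orthogonal matrix. Comparing determinants, that matrix lies in $C$, and $g$ is a product of matrices $d(v)^jc\,d(v)^{-j}$. Now $d(v)^2=v\,h(v)$, and $h(v)\in\Lambda$ by \eqref{eq:hu}. Hence $g\in\Lambda$.

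Any other pole is given by an irreducible $P\in\R[z]$ whose roots are neither imaginary nor $0,\pm1$. We claim that $N$ maps onto $\SL_2(A)$, where $A=\R[z]/(P^2)$. The image of $\Lambda$ is the connected Lie subgroup whose Lie algebra is generated by $\qi$ and $\qi'=d(v)\,\qi\,d(v)^{-1}$. With $H=\diag(1,-1)$ we have
\[
[\qi,\qi']=(v-v^{-1})H,\qquad [\qi,[\qi',H]]=-2(v+v^{-1})H.
\]
Here $v-v^{-1}$ is a unit of $A$. The element $v+v^{-1}=2(1+z^2)/(1-z^2)$ generates the algebra $A$, because $z^2$ does. So the Lie algebra contains $AH$, and brackets with $\qi$ give all of $\mathfrak{sl}_2(A)$. Since $\SL_2(A)$ is connected and perfect and $\Lambda/N$ is abelian, the claim follows.

Lemma \ref{tree}(2) with $u=P/P^*$ now removes the poles at $P$ and $P^*$, creating new ones only at $\pm1$. If $\Gamma_1\subset\Gamma(\ell)$ is generated by $N$ and all the $h(u)$, we conclude that
\[
\SU_2(\ell)=\Gamma_1\Lambda=\Gamma_1C'.
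\]
Together with \eqref{eq:hu} this proves the first assertion.

For the second, consider the homomorphism $\chi:\SU_2(\ell)\to C$ given by $\chi(g)=g(0)g(\infty)^{-1}$. It is onto on $\SO_2(k)$, as the elements $(x+z^2)/(\bar x+z^2)$ show. So it suffices to treat $g$ with $\chi(g)=1$. Write $g=\gamma\,[1]c[1]^{-1}$ with $\gamma\in\Gamma_1$. Then $\chi(\gamma)=\pm1$ and $\chi([1]c[1]^{-1})=c^2$, so $c\in\{\pm1,\pm\qi\}$. By \eqref{eq:hu}, $g\in\Gamma(\ell)$.
\end{proof}

\subsection{Loops in two variables}

Let $t$ be a second variable, with $t^*=t$. Put $\ell_0=\R((z))$ and $\ell_\infty=\R((1/z))$.

\begin{defn}
A monic irreducible $P\in\ell[t]$ is {\bf admissible} if $P\neq P^*$ and $P$ splits into linear factors over both $\ell_0$ and $\ell_\infty$. The ring $R_m$ is obtained from $\ell[t]$ by inverting the admissible polynomials of degree at most $m$, and $\Lambda_m=\Un_2(R_m)$.
\end{defn}

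We need a supply of elements of $\Lambda_m$. For $b,p\in\ell[t]$ and $f\in k[t]$, not all zero, the vector
\begin{equation}\label{eq:V}
\frac1r\bp bb^*-pp^*+zf\\2bp^*\ep,\qquad r=bb^*+pp^*+zf,
\end{equation}
has length one. Let $V(b,p,f)\in\SU_2(\ell(t))$ have this first column. Put $f_m=(t-1)\cdots(t-m)$.

\begin{lem}\label{supply}
Suppose that $\deg b,\deg p\le m/2$, that $\deg f\le m$, and that $f$ is prime to $bb^*+pp^*$. If the coefficients of $(b,p,f)$ are close enough to those of $(0,0,f_m)$ in $\ell_0$ and in $\ell_\infty$, then $V(b,p,f)\in\Lambda_m$.
\end{lem}
\begin{proof}
The polynomial $r$ is prime to $r^*$. It has degree $m$ and is close to $zf_m$, so it splits over both fields by Hensel's lemma. Hence its monic prime factors are admissible.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{transitive}
Let $P$ be admissible of degree $m$, and let $F=\ell[t]/(P)$. Then $\Lambda_{m-1}$ acts transitively on $\pr^1(F)$.
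\end{lem}
\begin{proof}
We know this for $m=1$, so let $m\ge2$. Let $\Theta$ be the image of $\Lambda_{m-1}$ in $\GL_2(F)$, and consider the additive group $I=\{x\in F\mid n(x)\in\Theta\}$.

\emph{Step 1: $I$ contains a real line.} Choose $\beta\in\ell$ close to a root of $P$ in $\ell_0$ and to a root of $P$ in $\ell_\infty$. Then $\mu=P(\beta)/P^*(\beta)$ is nonzero and small in both fields. So $Q=P-\mu P^*$ splits over both. As $Q$ is divisible by $t-\beta$, its prime factors have degree less than $m$. The self-conjugate ones cancel in $Q/Q^*$, which is therefore a unimodular element of $R_{m-1}$. It is congruent to $-\mu$ modulo $P$. Thus $d(\mu)\in\Theta$.

Put $e=\mu-1/\mu^*\ne0$. Let $c\in C$ be the rotation by $\phi$, and set
\[
g_1=d(\mu)c\,d(\mu)^{-1}\in\Theta,\qquad g_2=n(e\sin\phi).
\]
Both matrices $g_j^\dagger g_j$ have determinant $1$ and trace $2+ee^*\sin^2\phi$. Their traceless parts, multiplied by $z$, are pure elements of equal norm in the quaternion division algebra $k\langle\qi,\qj\rangle$. Hence $g_2^\dagger g_2=q^{-1}g_1^\dagger g_1q$ for some $q$ in that algebra. Since $q^\dagger q$ is a scalar of the form $rr^*$, we may replace $q$ by $q/r\in\Un_2(\ell)$. Then $g_1qg_2^{-1}\in\Un_2(\ell)$, and so $g_2\in\Theta$. It follows that $\R e\subset I$.

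\emph{Step 2: there is a finite set $\Sigma$ of places of $F$, all lying over primes $z^2+s$ with $s>0$, such that $I$ contains every function vanishing to high enough order on $\Sigma$.} Let $R\subset F$ be the real span of the images of the unimodular elements of $R_{m-1}$. It is a ring, and conjugation by the $d(u)$ gives $eR\subset I$. Its fraction field is $F$, because it contains $(1+z)/(1-z)$ and $(t+z)/(t-z)$. Let $\Sigma$ be the set of places $v$ with $R\subset\mco_v$.

Choose a finitely generated subalgebra $A\subset R$ with fraction field $F$. Its normalisation $\tilde A$ satisfies $a\tilde A\subset A$ for some $a\neq0$. The ring $R\tilde A$ is an overring of a Dedekind domain, so it equals $\bigcap_{v\in\Sigma}\mco_v$. Hence $I\supset ea\bigcap_{v\in\Sigma}\mco_v$.

It remains to locate $\Sigma$. At $v\in\Sigma$ all unimodular elements of $R_1$ are units. So the place of $\ell$ below $v$ is self-conjugate: it is $0$, $\infty$ or some $z^2+s$ with $s>0$. In the first two cases $v$ corresponds to a root $\theta$ of $P$ in $\ell_0$ or $\ell_\infty$, and $\theta\ne\theta^*$ since $P$ is prime to $P^*$. Then $(t-\beta)/(t-\beta^*)$ is not a unit for $\beta$ near $\theta$, which excludes these cases.

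Thus $z(v)\in i\R\setminus\{0\}$. If $t(v)$ were finite and not real, we could choose $\beta\in\R+\R z$ with $\beta(v)=t(v)$ and reach the same contradiction. So $t(v)\in\R\pr^1$, and $(z(v),t(v))$ lies on both of the curves $P=0$ and $P^*=0$ in $\C\pr^1\times\C\pr^1$. These have no common component, so $\Sigma$ is finite.

\emph{Step 3: approximation on $\Sigma$.} Any point of $\pr^1(F)$ can be written as $[a:b]$ with $a,b\in\ell[t]$ of degree at most $m/2$, since this amounts to $m$ linear equations in $2\lfloor m/2\rfloor+2$ unknowns. After applying an element of $\Un_2(\ell)$ and rescaling, we may assume that $a$ is monic of degree $j\le m/2$ and $\deg b<j$. We show that $[a:b]$ is in the orbit of $[1:0]$. We may assume $b\ne0$.

Let $k_s\cong\R((\pi))$ be the completion of $k$ at a place below $\Sigma$. Then $\ell_s=k_s(z)=k_s(i)$. A finite extension of $k_s$ is formally real or contains $i$. So a monic prime of $k_s[t]$ either divides the sum of squares $aa^*+bb^*$ to an even power or is a norm from $\ell_s[t]$. Consequently
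\[
aa^*+bb^*=(a+p_s)(a+p_s)^*
\]
for some nonzero $p_s\in\ell_s[t]$ of degree less than $j$. Define $\varphi_s\in k_s[t]$ by $z\varphi_s=ap_s^*-a^*p_s$. Then $\deg\varphi_s\le2j-1$, and
\[
(bb^*-p_sp_s^*+z\varphi_s,\;2bp_s^*)=2p_s^*\,(a,b).
\]

Substitute $t+\varepsilon$ for $t$ in $a,b,p_s,\varphi_s$, where $\varepsilon\in k$ is small in each $k_s$. By Step 2 this changes $a/b$ by an element of $I$, so it preserves the orbit. Avoiding finitely many $\varepsilon$, we may therefore assume that $p_s^*$ is nonzero in $F_v$ for each $v\in\Sigma$ above $s$.

By weak approximation, choose $b',p'\in\ell[t]$ of degree less than $j$ and $f'\in k[t]$ of degree at most $2j-1$ such that $(b',p',f')$ is close to $(b,p_s,\varphi_s)$ at each $s$, and close to $(0,0,f_{2j-1})$ at $0$ and $\infty$. A small change of the constant term makes $f'$ prime to $b'b'^*+p'p'^*$. As $2j-1<m$, Lemma \ref{supply} gives $V(b',p',f')\in\Lambda_{m-1}$. This matrix sends $[1:0]$ to a point $[x:1]$ with $x$ as close as we like to $a/b$ on $\Sigma$. Then $a/b-x\in I$, which completes the proof.
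\end{proof}

\begin{prop}\label{twovar}
Each $\Lambda_m$ is generated by $C$ and the $d(u)$ with $u\in R_m$ unimodular.
\end{prop}
\begin{proof}
Comparing leading coefficients shows that $\Lambda_0=\Un_2(\ell)$, so Proposition \ref{genuszero} settles $m=0$. Let $m\geq1$ and $g\in\Lambda_m$, and let $P$ be admissible of degree $m$. By Lemmas \ref{transitive} and \ref{tree}(1), multiplication by a word in $\Lambda_{m-1}$ and $d(P/P^*)$ makes $g$ regular and invertible at $P$, hence also at $P^*$. No other pole of degree $m$ appears. After finitely many such steps we are in $\Lambda_{m-1}$.
\end{proof}

\subsection{Generating $\SU_2(L)$}

\begin{proof}[Proof of Theorem \ref{rankone}]
Choose a nonconstant $z\in L$ with $z^*=-z$. Then $E=k(\theta)$ for some $\theta$, with minimal polynomial $P_0\in k[t]$ of degree $m$, and $L=\ell[t]/(P_0)$. As $P_0$ is not admissible, we can substitute $t=\theta$ in every element of $\Lambda_{2m}$.

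Elements of determinant one are sent into $\Gamma(L)$. Indeed, by Proposition \ref{twovar} their images are products of matrices $d(u)c\,d(u)^{-1}$ with $u\in L$ unimodular. If $u$ is nonconstant, put $z'=(u-1)/(u+1)$. Then $z'^*=-z'$, and Proposition \ref{genuszero} applies to the subfield $\R(z')$. If $u=\pm1$, the matrix lies in $C$. Any other constant $u$ is the square of a unimodular constant $w$, and the matrix is $h(w)c\,h(w)^{-1}$.

Let $S$ be the set of zeros and poles of $z^2$ in $E$. Give $\SU_2(L)$ the topology induced from $\prod_{v\in S}\SU_2(L\otimes_EE_v)$. We show that $\Gamma(L)$ is open and dense, which proves the theorem.

\emph{Openness.} Fix $p\in k^\times$ small at $0$ and $\infty$. Let $(b,f)\in L\times E$ be close to $(0,f_{2m}(\theta))$ on $S$, so that in particular $bb^*+p^2\ne0$. Lift $b$ and $f-f_{2m}(\theta)$ to polynomials of degree less than $m$. This gives a lift of $(b,f)$ close to $(0,f_{2m})$. Adding $\varepsilon P_0$ to the lift of $f$, for a suitable small $\varepsilon\in k$, makes it prime to $bb^*+p^2$. By Lemma \ref{supply}, the matrix $V(b,p,f)\in\SU_2(L)$ lies in $\Gamma(L)$.

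Conversely, an element of $\SU_2(L)$ with first column $(x,y)$, $x\neq1$, equals $V(b,p,f)$ for
\[
b=\frac{py}{1-x},\qquad f=\frac{r-r^*}{2z},\qquad\text{where } r=\frac{2p^2}{1-x}.
\]
These formulae are continuous and invert \eqref{eq:V}. So $\Gamma(L)$ contains a nonempty open set, and is open.

\emph{Density.} The group $\SU_2$ and its two tori are rational varieties, so they satisfy weak approximation. Hence the closure of $\Gamma(L)$ meets each factor $\SU_2(L\otimes E_v)$ in an open subgroup containing the $E_v$-points of both tori.

If $E_v\cong\C((\pi))$, the factor is $\SL_2(E_v)$ and $\SO_2$ is a split torus. An open subgroup containing this torus contains both root groups, so it is everything.

If $E_v\cong\R((\pi))$, an element of the factor is $x_1+x_2\qj$ with $x_j\in E_v(\qi)\cong\C((\pi))$. We can write $x_j=r_jc_j^2$ with $r_j\in E_v$ and $c_j\in\SO_2(E_v)$. Then
\[
x_1+x_2\qj=c_1c_2\,(r_1+r_2\qj)\,c_1c_2^{-1},
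\]
and the middle factor is diagonal.
\end{proof}

\section{Arbitrary reductive groups}\label{sec:general}

We prove both parts of Theorem \ref{main} by induction on $\dim G$. For part (1), put $\mco=E$, call every loop {\bf regular}, and let $\Gamma$ be the group generated by the simple elements. For part (2), let $\mco\subset E$ be the local ring at $\infty$ and call a loop regular if it is holomorphic there. In this case let $\Gamma$ be generated by the regular simple elements and the constants $G^{\tau,\sigma}$.

It suffices to show that $\Gamma$ contains all regular loops. Indeed, in part (2) a regular simple element is a constant times a negative one, and conjugation by constants permutes the negative simple elements. So the constants in a factorisation of a negative loop $g$ can be collected, and their product is $g(\infty)=1$.

There is nothing to prove for a torus. Otherwise, let $G_1$ be a minimal nontrivial stable connected semisimple normal subgroup. Choose a Cartan involution of $\g_1^\tau$ commuting with $\sigma$, and let $\lp$ be its $(-1)$-eigenspace. Suppose that $\sigma$ fixes no nonzero vector of $\lp$. The $\sigma$-invariant ideal $\lp+[\lp,\lp]$ is $0$ or $\g_1^\tau$, and accordingly $\tau$ or $\sigma\tau$ is compact on $G_1$. Exchanging $\tau$ with $\sigma\tau$ on both $G$ and $X$ changes neither the loops nor the simple elements. So two cases remain: either $\lp^\sigma\ne0$, or $\tau$ is compact on $G_1$.

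\subsection{The case $\lp^\sigma\neq0$}

Here $G_1^\sigma$ contains a nontrivial $\R$-split torus. Let $\nu$ be a nontrivial cocharacter of it. The centraliser $Z$ of $\nu$ and the unipotent radicals $U^\pm$ of the two associated parabolic subgroups are stable.

\begin{lem}\label{unipotent}
The regular loops in $U^\pm$ belong to $\Gamma$.
\end{lem}
\begin{proof}
Each weight space $\g_j$ of $\nu$ has a basis of $\tau$-fixed vectors $Y$ with $\sigma Y=\pm Y$. The loops in question are products of loops $\exp(fY)$ with $\sigma Y=Y$ and $\exp(f\xi Y)$ with $\sigma Y=-Y$, where $j\ne0$ and $f\in\mco$.

Fix $Y$, and let $I$ be the additive group of those $f$ for which this loop is in $\Gamma$. Conjugation by $\nu(x)$, with $x\in\mco^\times$, multiplies $f$ by $x^j$. These powers generate $\mco$ additively, by polarisation, so $I$ is an ideal. We must find a unit in it.

If $\sigma Y=Y$, then
\[
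\exp((2^j-1)Y)=\nu(2)\cdot\bigl(\exp(Y)\nu(2)^{-1}\exp(-Y)\bigr)
\]
is a product of two simple elements.

If $\sigma Y=-Y$, complete $Y$ to a real $\mathfrak{sl}_2$-triple $(Y,H,Y')$ with $\sigma H=H$ and $\sigma Y'=-Y'$. We may then compute in $\SL(2,\C)$, where $\tau$ is complex conjugation and $\sigma$ is conjugation by $\diag(1,-1)$. For $x\in\mco^\times$, both $h(x)$ and
\[
g(x)=\frac1{x^2-\xi^2}\bp x^2+\xi^2&2x\xi\\2x\xi&x^2+\xi^2\ep
\]
are regular simple elements. Take
\[
x=\frac{(1-\xi^2)^2}{4(1+\xi^2)},\qquad y=\frac{1+6\xi^2+\xi^4}{2(1-\xi^4)}.
\]
Then $(x^2+\xi^2)/x=y^2(1+\xi^2)$, so $g(x)^{-1}h(y)g(1)$ is upper triangular. Its upper right entry is $-15\xi+O(\xi^3)$. Dividing by its diagonal part gives $n(f\xi)$ with $f$ a unit.
\end{proof}

By induction, the regular loops in $Z$ lie in $\Gamma$. A loop in the open cell $U^-ZU^+$ factors uniquely, so its factors satisfy the reality and twisting conditions. Part (1) now follows from Remark \ref{generic}. For part (2) we may assume $g(\infty)=1$. Then $g$ lies in the open cell near $\infty$, and its factors are regular.

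\subsection{Symmetric spaces of rank one}

\begin{lem}\label{symone}
Let $H$ be simply connected and semisimple, with $\tau$ compact, and suppose that $H^{\sigma\tau}$ is almost simple of real rank one. If Theorem \ref{main}(1) holds for the connected group $K=H^\sigma$, then it holds for $H$.
\end{lem}
\begin{proof}
The group $H^{\sigma\tau}$ is $\operatorname{Spin}(n,1)$, $\SU(n,1)$, $\operatorname{Sp}(n,1)$ or $\mathrm F_{4(-20)}$, and $\sigma$ is its Cartan involution. Each contains a standard copy of $\operatorname{Spin}(2,1)\cong\SU(1,1)$. So $H$ contains a stable subgroup $\SL(2,\C)$ on which $\sigma(g)={}^tg^{-1}$. Its loops are products of simple elements by Theorem \ref{rankone}, and we may assume that it is a proper subgroup.

Its diagonal torus $A$ is maximal among the tori of $H$ inverted by $\sigma$. We use the following standard facts.
\begin{itemize}
\item The set $KAK$ is dense in $H$, and elements of $A$ that are conjugate under $K$ are equal or inverse \cite{Ri}. Considering $a\sigma(a)^{-1}=a^2$, we see that $KaK=Ka'K$ if and only if $a'=\pm a^{\pm1}$. In that case $a'\in CaC$.
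\item For all but finitely many $a\in A$, the stabiliser of $a$ in $K\times K$ is isomorphic to $Z_K(A)$. This group is connected because $H\ne\SL(2,\C)$ \cite[Theorem 7.66]{Kn}.
\item The Cartan decomposition $KAK$ holds for the real points of both $(H,\tau)$ and $(H,\sigma\tau)$.
\end{itemize}

By Remark \ref{generic} it suffices to factor a loop $g$ which, over the algebraic closure of $E$, lies in $KaK$ with $a$ outside that finite set. The double coset $\SO_2\,a\,\SO_2$ depends only on $g$, so it is defined over $E$. It has points over all real closures by the Cartan decomposition of $g$. By Theorem \ref{hasse} it has an $E$-point $g'$, which is a loop in $\SL(2,\C)$.

The pairs $(k_1,k_2)\in K\times K$ with $g=k_1g'k_2$ form a torsor under a connected group. It too has points over all real closures, by the Cartan decompositions of $g$ and $g'$ and the first fact. So it has an $E$-point, and $g$ is a product of simple elements.
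\end{proof}

\subsection{The case that $\tau$ is compact on $G_1$}

We choose a stable torus $A\subset G_1$ and a quadratic extension $M/E$ as follows.
\begin{enumerate}
\item[(a)] If $\sigma$ is trivial on $G_1$, let $A$ be a stable maximal torus of $G_1$, and let $M=E(i)$.
\item[(b)] Otherwise let $A$ be a maximal $\R$-split torus of $(G_1,\sigma\tau)$ inverted by $\sigma$, and let $M=E(i\xi)$.
\end{enumerate}
Let $Z\neq G$ be the centraliser of $A$ in $G$, and let $P$ be the parabolic subgroup given by a positive system of roots of $A$. In both cases $P$ is defined over $M$. The Galois involution of $M/E$ is induced by $\tau$, and we denote it by a bar. Then $\bar P$ is opposite to $P$, and $P\cap\bar P=Z$.

For a simple root $a$, let $P_a\supset P$ be the corresponding parabolic subgroup. Let $H_a$ be the simply connected cover of the group generated by the root groups of the multiples of $a$. In case (a), $H_a=\SL(2,\C)$ and Theorem \ref{rankone} applies. In case (b), Lemma \ref{symone} applies, by the induction hypothesis. So loops in $H_a$ are products of simple elements of $H_a$. All of these are regular, because they are bounded on the fixed set of $\tau$. Thus the images of the groups $\mcl^{\tau,\sigma}(X,H_a)$ generate a subgroup $\Gamma_0$ of $\Gamma$.

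\begin{lem}\label{gallery}
We have $\mcl^{\tau,\sigma}(X,G)=\Gamma_0\cdot\mcl^{\tau,\sigma}(X,Z)$.
\end{lem}
\begin{proof}
First let $Q\subset P_a$ be a conjugate of $P$ that is defined over $M$ and opposite to $\bar Q$. We claim that some loop in $H_a$ conjugates $P$ to $Q$. The elements of $H_a$ carrying $(P,\bar P)$ to $(Q,\bar Q)$ form an $E$-torsor under a Levi subgroup of $H_a$, which is connected. Let $E'$ be a real closure of $E$. If $M\otimes E'$ is a field, then $H_a$ becomes the compact form over $E'$, and this is transitive on the complex flag variety. If $M\otimes E'$ splits, we are in case (b) and $H_a$ becomes the form $\sigma\tau$. That form is transitive on pairs of opposite minimal real parabolic subgroups. So the torsor has an $E'$-point, and the claim follows from Theorem \ref{hasse}.

Next, write the longest element of the Weyl group of $A$ as a reduced word $s_{a_1}\cdots s_{a_r}$, and put $w_j=s_{a_1}\cdots s_{a_j}$. For $g$ in the open cell $Pw_rP$, there is a unique $u$ in the unipotent radical of $P$ with $g\in uw_rP$. The groups
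\[
P_j(g)=uw_jPw_j^{-1}u^{-1}\qquad(0\le j\le r)
\]
lead from $P$ to $gPg^{-1}$, and $P_{j-1}(g)$ and $P_j(g)$ lie in a common conjugate of $P_{a_j}$.

Require that $P_j(g)$ be opposite to $\tau(P_j(\tau g))$ for every $j$. This is a Zariski open condition on $g$. It holds for all $g\in G_1^\tau$ in the open cell, because $\tau$ is compact on $G_1$. For a loop $g$ it says that each $P_j(g)$, which is defined over $M$, is opposite to its Galois conjugate. Applying the claim $r$ times, we find $\gamma\in\Gamma_0$ with $\gamma P\gamma^{-1}=gPg^{-1}$. Then $\gamma^{-1}g\in P\cap\bar P=Z$.

Finally, loops in $Z$ normalise $\Gamma_0$, so $\Gamma_0\cdot\mcl^{\tau,\sigma}(X,Z)$ is a group. By Remark \ref{generic} it contains all loops.
\end{proof}

Write a regular loop as $g=\gamma g_0$ according to the lemma. Since $\gamma$ is regular, so is $g_0$, and $g_0\in\Gamma$ by induction. This completes the proof of Theorem \ref{main}.

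\section{Limits of the generator theorem}\label{sec:limits}

Our definitions make sense for any irreducible smooth projective variety $X$ with a real structure.

\begin{prop}
Let $\dim X\ge2$, let $\tau$ be compact and $\sigma$ trivial, and suppose that $G$ is not a torus. Then the simple elements do not generate the rational loop group.
\end{prop}
\begin{proof}
Take algebraically independent real functions $x,y$ on $X$, and a $\tau$-invariant Zariski open set on which $(x,y)$ is a submersion. By Bertini's theorem, a general quadratic polynomial $q(x,y)$ cuts out an irreducible divisor $D$ there. Positive definite polynomials are Zariski dense, so after a real affine substitution we may take $q=1+x^2+y^2$.

Since $\tau D=D$, unimodular functions have order zero along $D$. Hence products of simple elements have no pole along $D$. But the loop
\[
\frac iq\bp 2-q&2(x-iy)\\2(x+iy)&q-2\ep
\]
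in $\SL(2,\C)$ satisfies the $\SU(2)$-reality condition and has a pole along $D$. So does its image under a root homomorphism $\SL(2,\C)\to G$.
\end{proof}

\begin{exam}
Let $\zeta$ be a root of unity of order at least three. On $\C\pr^1$ take $\sigma\lambda=\zeta\lambda$ and $\tau\lambda=1/\bar\lambda$. On $\SL(2,\C)$ take the real form $\SU(2)$, and let $\sigma$ be conjugation by $d(\zeta)$. The only nontrivial stable torus is the diagonal one. Yet $d(\lambda)c\,d(\lambda)^{-1}$ is real and twisted for every $c\in\SO(2)$. So Theorem \ref{main} does not extend to twistings of any order greater than two.
\end{exam}

\end{document}
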